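\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
\textbf{A Necessary and Sufficient Condition for Ultraslow Diffusion\\
in Spatial Structural Derivative Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} This paper determines which local spatial structural derivative models on the half-line produce ultraslow diffusion. The model contains two arbitrary structural functions, on which no smoothness or scaling law is imposed. Its mean squared displacement is ultraslow if and only if an explicit function, obtained from two integrals of the structural functions, is ultraslow. The two are then asymptotically equal, with an error bound of optimal order. Conversely, every nondecreasing ultraslow law is realized by an explicit structural function. A necessary and sufficient condition, with the exact prefactor and limiting profile, is also proved for a class of rough anisotropic media in every dimension. The exponential and Mittag-Leffler models are special cases.

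\section*{1. Introduction}

Transport in heterogeneous media is commonly classified by the mean squared displacement (MSD) $M(t)=\langle x^2(t)\rangle$, which is a power of time in anomalous diffusion [1]. Many systems spread more slowly than any power [2]. The best known laws are $M(t)\propto(\ln t)^{\alpha}$, among them the Sinai law $\alpha=4$ [3]. As in the random walk theory of Denisov and Kantz [4], we use the whole slowly varying class. A function $M$ is called \emph{ultraslow} if it is finite for large $t$ and
\begin{equation}\label{us}
M(t)\to\infty,\qquad \frac{M(ut)}{M(t)}\to1\quad\text{for every }u>0\qquad(t\to\infty).
\end{equation}

Xu, Chen, Liang and Weberszpil [5] modeled ultraslow diffusion by a structural derivative in space with the structural function $e^x$. They concluded from a numerical integration that the MSD grows more slowly than $\ln t$. In normalized form their equation describes a process with exponential diffusivity, for which Cherstvy and Metzler [6] had found a $\ln^2t$ law. Recent work treats other specific models, such as sluggish walkers with memory [7] and localized chains with local noise, where a slowly spreading probability plateau appears [8].

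General one-dimensional diffusions are studied through the theory of strings. It gives estimates up to constant factors for the Green function at the starting point [9], and exact asymptotics of the transition density under regular variation assumptions [10, 11]. In physics, moments are often estimated from a Boltzmann weight with a time-dependent cutoff; see [12] for logarithmic potentials. To our knowledge, these works give neither a necessary and sufficient condition for (\ref{us}) nor a formula for the MSD that holds whenever (\ref{us}) does.

This paper provides both, for arbitrary structural functions (Theorem 1). It then solves the inverse problem of finding a structural function for a prescribed ultraslow law (Theorem 2). Finally, it treats higher-dimensional media with measurable coefficients, which cannot be reduced to a one-dimensional equation (Theorem 3).

Section 2 sets up the models and derives the estimates needed. Section 3 proves the theorems and applies them to particular structural functions. Section 4 lists the conclusions.

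\section*{2. Methodologies}

\subsection*{\normalfont\textit{2.1 Structural derivative and slow variation}}

For a continuous, strictly increasing structural function $f$, the local structural derivative is [5]
\begin{equation}
\frac{dp}{df}(x)=\lim_{y\to x}\frac{p(y)-p(x)}{f(y)-f(x)} .
\end{equation}
When $f$ is not smooth, $dp/df=q$ is read as the Stieltjes relation $dp=q\,df$.

We write $U\sim V$ if $U/V\to1$, and $U\asymp V$ if $U/V$ lies between two positive constants. Positive constants $c,C$ may change from line to line. A positive measurable function $L$ is \emph{slowly varying} if $L(ut)\sim L(t)$ for every $u>0$. We use three classical facts [13, Theorems 1.2.1, 1.5.6, 1.7.1].
\begin{itemize}
\item The convergence $L(ut)/L(t)\to1$ is locally uniform in $u>0$.
\item (Potter) For each $\varepsilon>0$, $L(s)/L(t)\le2\max\{(s/t)^\varepsilon,(t/s)^\varepsilon\}$ for all large $s,t$.
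\item (Karamata) A nondecreasing $U\ge0$ satisfies $U\sim L$ if and only if $\int_0^\infty U(ut)e^{-u}du\sim L(t)$.
\end{itemize}

A function $\tau$ is \emph{rapidly varying} if $\tau(vr)/\tau(r)\to\infty$ as $r\to\infty$, for every $v>1$. A continuous, strictly increasing, unbounded $\tau$ is rapidly varying exactly when $\tau^{-1}$ is slowly varying. Indeed, for $t=\tau(r)$ the inequalities $\tau(vr)\ge u\tau(r)$ and $\tau^{-1}(ut)\le v\tau^{-1}(t)$ are equivalent.

\subsection*{\normalfont\textit{2.2 Diffusion model with two structural functions}}

Consider
\begin{equation}\label{model}
\frac{\partial p}{\partial t}=K\frac{d}{dg}\left(\frac{dp}{df}\right),\qquad x>0,
\end{equation}
with $K>0$, a unit mass released at the origin, and no flux through the origin afterwards. The functions $f$ on $(0,\infty)$ and $g$ on $[0,\infty)$ are continuous and strictly increasing, and $g(0)=0$. We assume only
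\begin{equation}\label{adm}
\int_0^1g\,df<\infty,\qquad \int_1^\infty g\,df=\infty .
\end{equation}
These are Feller's conditions that the particle can start at the origin and does not reach infinity in finite time [14]. Eq. (\ref{model}) describes the diffusion $X_t$ with scale function $f$ and speed measure proportional to $dg$. Its law is $p\,dg$, so
\begin{equation}\label{msd}
M(t)=\int_0^\infty x^2p(x,t)\,dg(x).
\end{equation}

The model of [5] on the half-line is the case $g=f-f(0)$. A diffusivity $D(x)$ with a potential $V(x)$, in thermal units, corresponds to $dg=e^{-V}dx$ and $df=Ke^{V}dx/D$. Symmetric media on the line and radial media in $\mathbb R^d$ are included by taking $x$ to be the distance from the origin.

The function $M$ is nondecreasing. To see this, run particles from $0$ and from $y\ge0$, and join them when they meet. The second is never below the first. The Markov property at time $s$ then gives $M(t+s)\ge M(t)$.

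Define
\begin{equation}\label{AT}
A(r)=\frac1{g(r)}\int_0^rx^2\,dg(x),\qquad
\Theta(r)=\frac1K\int_0^rg(x)\left(1-\frac{g(x)}{g(r)}\right)df(x).
\end{equation}
For the interval $[0,r]$ with reflecting ends, $A(r)$ is the equilibrium second moment, and $\Theta(r)$ is the relaxation time known as the Kemeny time [15]. Integration by parts gives $A(r)=\int_0^r2x(1-g(x)/g(r))\,dx$. Since $1/g(x)-1/g(r)=\int_x^rg^{-2}dg$, Fubini's theorem yields
\begin{equation}\label{dAT}
\begin{aligned}
dA&=\frac{W}{g^2}\,dg,& W(r)&=\int_0^r2xg(x)\,dx,\\
d\Theta&=\frac{N}{g^2}\,dg,& N(r)&=\frac1K\int_0^rg^2\,df .
\end{aligned}
\end{equation}
Thus $A$ and $\Theta$ are continuous, strictly increasing and vanish at $0$. The central quantity of this paper is
\begin{equation}\label{Lam}
\Lambda(t)=A\big(\Theta^{-1}(t)\big)=\int_{\{\Theta\le t\}}dA .
\end{equation}
The last expression defines $\Lambda$ also when $t\ge\Theta(\infty)$. For normal diffusion, $f=g=x$, one finds $\Lambda(t)=2Kt=M(t)$.

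We now solve Eq. (\ref{model}) in the Laplace domain. For $\lambda>0$ put
\[
\psi(x)=\lambda\int_0^\infty e^{-\lambda t}p(x,t)\,dt,\qquad Q(x)=\int_x^\infty\psi\,dg .
\]
By the standard form of the Green function [14], $\psi$ is a positive decreasing solution of $K\frac{d}{dg}\frac{d\psi}{df}=\lambda\psi$, and $Q(0)=1$. Hence $-K\,d\psi/df=\lambda Q+c_0$ for a constant $c_0\ge0$. We have
\[
\frac{c_0}{K}\int_1^rg\,df\le-\int_1^rg\,d\psi\le g(1)\psi(1)+\int_1^r\psi\,dg\le1,
\]
so (\ref{adm}) forces $c_0=0$. Therefore
\begin{equation}\label{sys1}
dQ=-\psi\,dg,\qquad d\psi=-\frac\lambda KQ\,df .
\end{equation}

Let $\varphi$ solve
\begin{equation}\label{volt}
\varphi(x)=1+\frac\lambda K\int_0^xg(y)\left(1-\frac{g(y)}{g(x)}\right)\varphi(y)\,df(y).
\end{equation}
Successive approximation converges, because its $j$th term is at most $(\frac\lambda K\int_0^xg\,df)^j/j!$. The solution is continuous and nondecreasing, with $\varphi(0+)=1$. Inserting $\varphi\ge1$ in (\ref{volt}) gives $\varphi\ge1+\lambda\Theta$. As in (\ref{dAT}),
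\[
d\varphi=\frac{\lambda}{Kg^2}\left(\int_0^xg^2\varphi\,df\right)dg\le\lambda\varphi\,d\Theta .
\]
Consequently
\begin{equation}\label{phi}
1+\lambda\Theta\le\varphi\le e^{\lambda\Theta}.
\end{equation}
Bounds of this form are standard for strings [9, 16].

Set $h=g\varphi$ and $k=1+\frac\lambda K\int_0^xh\,df$. Eq. (\ref{volt}) gives $dh=k\,dg$, and $dk=\frac\lambda Kh\,df$. Together with (\ref{sys1}), these imply $d(kQ+h\psi)=0$. As $x\to0$, we have $kQ\to1$ and $h\psi\le\varphi\,(1-Q)\to0$. Hence $kQ+h\psi=1$, that is, $d(Q/h)=-h^{-2}dg$. Since $Q/h$ vanishes at infinity,
\begin{equation}\label{Q}
Q(x)=g(x)\int_x^\infty\frac{\varphi(x)}{\varphi(r)^2}\,\frac{dg(r)}{g(r)^2}.
\end{equation}
The substitution $h=g\varphi$ is suggested by strong stationary duality [17, 18], which writes the law of $X_t$ as a mixture of equilibria on intervals. No result of that theory is needed here.

For $x\le r$, monotonicity of $\varphi$ and (\ref{phi}) give
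\[
e^{-2\lambda\Theta(r)}\le\frac{\varphi(x)}{\varphi(r)^2}\le\frac1{1+\lambda\Theta(r)} .
\]
Multiply (\ref{Q}) by $2x$, integrate, and use (\ref{dAT}):
\[
\int_0^\infty e^{-2\lambda\Theta}dA\le\int_0^\infty2xQ(x)\,dx\le\int_0^\infty\frac{dA}{1+\lambda\Theta}.
\]
For $\lambda=1/t$ the middle term is $\overline M(t):=\int_0^\infty M(ut)e^{-u}du$. By (\ref{Lam}) we obtain, for all $f,g$ satisfying (\ref{adm}) and all $t>0$,
\begin{equation}\label{key}
\int_0^\infty\Lambda(ut/2)\,e^{-u}\,du\ \le\ \overline M(t)\ \le\ \int_0^\infty\frac{\Lambda(ut)}{(1+u)^2}\,du .
\end{equation}
All integrands are nonnegative, so this also holds when some terms are infinite.

\subsection*{\normalfont\textit{2.3 Diffusion model for rough anisotropic media}}

In $\mathbb R^d$, $d\ge1$, the counterpart of Eq. (\ref{model}) is
\begin{equation}\label{rough}
w(x)\frac{\partial p}{\partial t}=\nabla\cdot\big(a(x)\nabla p\big).
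\end{equation}
The matrix $a$ is symmetric and positive definite, $w>0$, and $a,a^{-1},w,1/w$ are measurable and locally bounded. We assume that there are positive measurable functions $\kappa,\omega$ and a constant $\Gamma$ such that, for almost every $x=r\theta$ with $r\ge1$ and $|\theta|=1$,
\begin{equation}\label{comp}
\theta\cdot a\theta\le\Gamma\kappa(r),\qquad
\theta\cdot a^{-1}\theta\le\frac{\Gamma}{\kappa(r)},\qquad
\frac1\Gamma\le\frac{w(x)}{\omega(r)}\le\Gamma .
\end{equation}
For example, $a$ may be $\kappa(|x|)$ times any bounded, uniformly elliptic matrix field. Neither radial symmetry nor periodicity is required.

Let $d\mu=w\,dx$, and let $B_r$ be the ball of radius $r$ about the origin. For this model define, for $r\ge1$,
\begin{equation}\label{fg}
f(r)=1+\int_1^r\frac{dy}{\kappa(y)y^{d-1}},\qquad g(r)=\mu(B_r),\qquad \tau=fg,\qquad\rho=\tau^{-1},
\end{equation}
and $A(r)=g(r)^{-1}\int_{B_r}|x|^2d\mu$. Here $\rho$ is the inverse function of $\tau$, which is unbounded in every case considered below.

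Norms and inner products are those of $L^2(\mu)$. Let $\E$ be the closure from $C_c^\infty$ of the form $\E(u,v)=\int\nabla u\cdot a\nabla v\,dx$, write $\E(u)=\E(u,u)$, and let $P_t$ be the associated sub-Markov semigroup [19]. The solution is $p_t=P_tp_0$, where $p_0$ is a bounded probability density with respect to $\mu$, supported in $B_1$. We put $M(t)=\int|x|^2p_t\,d\mu$, with the convention $M(t)=\infty$ if mass has escaped to infinity.

The following estimates use the resistance method familiar from heat kernel bounds on strongly recurrent graphs [20]. Write $u_*=\langle u,p_0\rangle$. For $u$ in the domain of $\E$ and $r\ge1$,
\begin{equation}\label{poinc}
\int_{B_r}|u-u_*|^2d\mu\le C\tau(r)\,\E(u).
\end{equation}
It suffices to prove this for $u\in C_c^\infty$. Since $p_0$ is bounded, the Poincar\'e and trace inequalities on $B_1$ bound both $\int_{B_1}|u-u_*|^2d\mu$ and $\int_{|\theta|=1}|u(\theta)-u_*|^2d\theta$ by $C\E(u)$. Next, $(\theta\cdot\nabla u)^2\le(\theta\cdot a^{-1}\theta)(\nabla u\cdot a\nabla u)$. For $1\le y\le r$, the Cauchy--Schwarz inequality along almost every ray therefore gives
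\[
|u(y\theta)-u(\theta)|^2\le\Gamma f(r)\int_1^r(\nabla u\cdot a\nabla u)(s\theta)\,s^{d-1}ds .
\]
Thus $\int|u(y\theta)-u_*|^2d\theta\le Cf(r)\E(u)$. Multiplying by $\omega(y)y^{d-1}$ and integrating over $[1,r]$ proves (\ref{poinc}).

For $t\ge t_0:=2\tau(2)$ and $r\ge2$, with $\rho=\rho(t)$, we deduce
\begin{align}
\|p_t\|^2&\le\frac{C}{g(\rho)},\label{ea}\\
\int_{B_r}|p_t-(p_t)_*|^2d\mu&\le\frac{C\tau(r)}{t\,g(\rho)},\label{eb}\\
1-\int_{B_r}p_t\,d\mu&\le C\left(\frac{f(\rho)}{f(r)}\right)^{1/2}.\label{ec}
\end{align}

For (\ref{ea}), take $\|v\|=1$ and $u=P_tv$. The spectral theorem gives $\|u\|\le1$ and $\E(u)\le1/t$. By (\ref{poinc}) at $r=\rho$, we have $|u_*|\,g(\rho)^{1/2}\le C$. Since $u_*=\langle v,p_t\rangle$, this proves (\ref{ea}), in fact for all $t\ge\tau(1)$.

For (\ref{eb}), note that $g(\rho(t))/t=1/f(\rho(t))$ decreases, so $g(\rho(t/2))\ge g(\rho(t))/2$. Hence $\E(p_t)\le(2/t)\|p_{t/2}\|^2\le C/(t\,g(\rho))$, and (\ref{poinc}) applies.

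For (\ref{ec}), let $z=\int_0^tp_s\,ds$. Then $\E(z,v)=\langle p_0-p_t,v\rangle$ for every $v$ in the domain of $\E$. In particular $\E(z)\le z_*$. Since $\int z\,d\mu\le t$, Eq. (\ref{poinc}) at $r=\rho$ gives
\[
z_*g(\rho)\le t+C\big(t\,z_*g(\rho)\big)^{1/2}.
\]
Therefore $\E(z)\le z_*\le Ct/g(\rho)=Cf(\rho)$. Let $\chi$ equal $1$ on $B_1$, $0$ outside $B_r$, and $(f(r)-f(|x|))/(f(r)-1)$ in between. By (\ref{comp}), $\E(\chi)\le C/(f(r)-1)\le C/f(r)$. The left side of (\ref{ec}) is at most
\[
\langle p_0-p_t,\chi\rangle=\E(z,\chi)\le\E(z)^{1/2}\E(\chi)^{1/2},
\]
which proves (\ref{ec}).

\section*{3. Results and discussions}

\subsection*{\normalfont\textit{3.1 Criterion and exact MSD}}

\noindent\textbf{Theorem 1.} \textit{Let $f,g$ be any structural functions satisfying (\ref{adm}).}

\textit{(i) The MSD of Eq. (\ref{model}) is ultraslow if and only if $\Lambda$ is ultraslow. In that case}
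\begin{equation}\label{main}
M(t)\sim\Lambda(t)=A\big(\Theta^{-1}(t)\big).
\end{equation}

\textit{(ii) If in addition $\Lambda(2t)-\Lambda(t)=O(\ell(t))$ for a slowly varying $\ell$, then}
\begin{equation}\label{err}
M(t)=\Lambda(t)+O(\ell(t)).
\end{equation}

\noindent\textit{Proof.} (i) Let $\Lambda$ be ultraslow. By monotonicity and Potter's bound, $\Lambda(ut)/\Lambda(t)\le2\max\{1,u^{1/2}\}$ for large $t$ and all $u>0$. Both kernels in (\ref{key}) have integral $1$. By dominated convergence, both outer terms are asymptotic to $\Lambda(t)$. Thus $\overline M\sim\Lambda$, and Karamata's theorem gives $M\sim\Lambda$.

Conversely, let $M$ be ultraslow. Then $\overline M(bt)\sim M(t)$ for each fixed $b>0$. The left inequality in (\ref{key}) gives
\[
\overline M(bt)\ge\Lambda(t)\int_{2/b}^\infty e^{-u}du=e^{-2/b}\Lambda(t).
\]
Letting $t\to\infty$ and then $b\to\infty$, we get $\limsup\Lambda/M\le1$. In particular $\Lambda\le2M$ at large times. For large $t$, the right inequality in (\ref{key}) then gives
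\[
\overline M(t/b)\le\Lambda(t)+2\int_b^\infty\frac{M(ut/b)}{(1+u)^2}\,du
=\Lambda(t)+\frac{2+o(1)}{1+b}\,M(t),
\]
where Potter's bound justifies the last step. Letting $t\to\infty$ and then $b\to\infty$, we get $\liminf\Lambda/M\ge1$. So $\Lambda\sim M$, and $\Lambda$ is ultraslow.

(ii) Let $U\ge0$ be finite and nondecreasing, with $U(2t)-U(t)=O(\ell(t))$. Then for large $t$ and all $u>0$,
\begin{equation}\label{inc}
|U(ut)-U(t)|\le C\ell(t)\max\{u^{1/2},u^{-1/2}\}.
\end{equation}
If $ut$ is at least a large fixed $t_1$, this follows by summing dyadic increments and applying Potter's bound to $\ell$. If $ut<t_1$, the case $ut=t_1$ and the fact that $\ell(t)t^{1/2}\to\infty$ give $U(t)\le C\ell(t)t^{1/2}\le C\ell(t)u^{-1/2}$.

Inserting (\ref{inc}) with $U=\Lambda$ in (\ref{key}) gives $\overline M=\Lambda+O(\ell)$. Hence $\overline M(2t)-\overline M(t)=O(\ell(t))$. On the other hand,
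\[
\overline M(2t)-\overline M(t)=\int_0^\infty\big(e^{-s/(2t)}-e^{-s/t}\big)\,dM(s)\ge c\,\big(M(2t)-M(t)\big).
\]
So (\ref{inc}) also applies to $U=M$. It gives $\overline M=M+O(\ell)$, and (\ref{err}) follows. \hfill$\square$

\medskip
Thus, whenever diffusion is ultraslow, its MSD is asymptotically the equilibrium MSD of the interval whose relaxation time is $t$. No model-dependent prefactor remains.

\subsection*{\normalfont\textit{3.2 Structural function for a prescribed MSD}}

If $\int_0^\infty x^2dg<\infty$, then $A$ is bounded, and Theorem 1 excludes ultraslow diffusion. This is the only obstruction.

\medskip
\noindent\textbf{Theorem 2.} \textit{Let $g$ be as in Section 2.2, with $\int_0^\infty x^2dg=\infty$, and let $L$ be any nondecreasing ultraslow function. Then there is a structural function $f$, given by (\ref{design}) below, for which (\ref{adm}) holds and $M\sim L$.}

\medskip
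\noindent\textit{Proof.} Without changing its asymptotics, we may take $L$ right-continuous, nonnegative and zero on $[0,1)$. Put
\[
L_1(t)=\int_0^\infty\frac{L(ut)}{(1+u)^2}\,du=\int_{[1,\infty)}\frac{t}{t+s}\,dL(s).
\]
As in the previous proof, $L_1\sim L$. The second expression shows that $L_1$ is smooth and concave on $[0,\infty)$, with $L_1(0)=0$ and $L_1'>0$. Its inverse $J$ therefore has a positive, continuous, nondecreasing derivative.

The functions $A$ and $W$ depend only on $g$, and the hypothesis on $g$ gives $A(\infty)=\infty$. Define $f$, up to an additive constant, by
\begin{equation}\label{design}
df=\frac{K}{g^2}\,d\big[\,W\,J'(A)\,\big].
\end{equation}
The bracket is continuous, strictly increasing and zero at the origin. So $f$ is continuous and strictly increasing, and $N=WJ'(A)$. By (\ref{dAT}), $\Theta=J(A)$. Moreover
\[
\frac1K\int_0^rg\,df=\Theta(r)+\frac{N(r)}{g(r)}
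\]
is finite and tends to infinity, which is (\ref{adm}). Finally $\Lambda=L_1$, and Theorem 1 gives $M\sim L$. \hfill$\square$

\medskip
In particular, the long-time law of an ultraslow MSD cannot identify the equilibrium weight $dg$.

\subsection*{\normalfont\textit{3.3 Rough anisotropic media}}

\noindent\textbf{Theorem 3.} \textit{Consider Eq. (\ref{rough}) under (\ref{comp}), with the notation of Section 2.3.}

\textit{(i) Let $\omega(r)=r^{n-d}$ for some $n>0$. Then $M$ is ultraslow if and only if $f$ is rapidly varying. In that case}
\begin{equation}\label{flat}
\int\left|p_t-\frac{\mathbf 1_{B_{\rho(t)}}}{g(\rho(t))}\right|d\mu\to0,\qquad M(t)\sim A(\rho(t)).
\end{equation}
\textit{For $w=1$ this reads $M(t)\sim\frac{d}{d+2}\rho(t)^2$.}

\textit{(ii) For any $\omega$, if $f$ and $g$ are both rapidly varying, then $M$ is ultraslow and $M(t)\sim\rho(t)^2$.}

\medskip
\noindent\textit{Proof.} (i) For $r\ge1$ and $1<v\le2$ we have $g(r)\asymp r^n$ and $g(vr)-g(r)\asymp(v-1)r^n$. Hence $f$ is rapidly varying exactly when $\tau$ is, that is, when $\rho$ is slowly varying. For $r\ge2$ it also follows that $cr^2\le A(r)\le(1-c)r^2$, and that
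\begin{equation}\label{Ainc}
A(vr)-A(r)=\frac1{g(vr)}\int_{B_{vr}\setminus B_r}\big(|x|^2-A(r)\big)\,d\mu\asymp(v-1)r^2 .
\end{equation}
By (\ref{ea}), the ball $B_{\eta\rho(t)}$ carries mass at most $1/2$ for a small fixed $\eta$ and large $t$. Thus
\begin{equation}\label{low}
M(t)\ge c\rho(t)^2 .
\end{equation}

\textit{Step 1: tails.} Put $\varepsilon=1/(n+6)$. Call a time $t\ge t_0$ \emph{$b$-regular} if $\rho(ut)\le bu^\varepsilon\rho(t)$ for all $u\ge1$. For such $t$ and $v\ge1$, the choice $u=\tau(v\rho)/t$ gives $u\ge(v/b)^{n+6}$. Hence $f(v\rho)/f(\rho)\ge c_bv^6$, and (\ref{ec}) yields
\begin{equation}\label{tail}
1-\int_{B_{v\rho}}p_t\,d\mu\le C_bv^{-3}.
\end{equation}
So at $b$-regular times no mass has escaped and $M(t)\le C_b\rho(t)^2$. Moreover, $|x|^2/\rho(t)^2$ is uniformly integrable under the laws $p_t\,d\mu$ at these times.

\textit{Step 2: profile.} We claim that (\ref{flat}) holds along any sequence of $b$-regular times $t\to\infty$, with $b$ fixed, on which
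\begin{equation}\label{seq}
\rho(ut)/\rho(t)\to1\quad\text{for every }u>0 .
\end{equation}
Fix $0<\delta<1/2$. By (\ref{seq}), $\tau((1-\delta)\rho)/t\to0$ and $\tau((1+\delta)\rho)/t\to\infty$. By (\ref{eb}) and the Cauchy--Schwarz inequality, the integral of $|p_t-(p_t)_*|$ over $B_{(1-\delta)\rho}$ tends to zero. In particular $(p_t)_*\le C/g(\rho)$. By (\ref{ec}), the mass outside $B_{(1+\delta)\rho}$ tends to zero. By (\ref{ea}), the shell between these balls carries mass at most $C\sqrt\delta$. Therefore
\[
\limsup\int\big|p_t-(p_t)_*\mathbf 1_{B_\rho}\big|\,d\mu\le C\sqrt\delta .
\]
Let $\delta\to0$. The total mass is $1$, so $(p_t)_*g(\rho)\to1$, and the first part of (\ref{flat}) follows. Uniform integrability gives $M-A(\rho)=o(\rho^2)$, which is the second part.

\textit{Step 3: sufficiency.} If $\rho$ is slowly varying, all large times are $2$-regular by Potter's bound. Step 2 gives (\ref{flat}). By (\ref{Ainc}), $A(\rho(t))$ is ultraslow.

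\textit{Step 4: necessity up to constants.} Now let $M$ be ultraslow. By (\ref{low}) and Potter's bound, the continuous function $H(t)=\rho(t)t^{-\varepsilon}$ tends to zero. The set of $1$-regular times is
\[
S=\{t\ge t_0:\ H(s)\le H(t)\text{ for all }s\ge t\}.
\]
It is closed. It is also unbounded, since the maximum of $H$ on any $[t,\infty)$ is attained at a point of $S$. By Step 1 and (\ref{low}), $M\asymp\rho^2$ at large times in $S$.

Let $(s_1,s_2)$ be a gap of $S$, with $s_1,s_2\in S$ large. For $t$ in the gap, the maximum of $H$ on $[t,\infty)$ equals $H(s_2)$. Letting $t\downarrow s_1$ gives $H(s_1)\le H(s_2)$, and hence equality. With Potter's bound,
\[
c\,(s_2/s_1)^{2\varepsilon}\le M(s_2)/M(s_1)\le2\,(s_2/s_1)^{\varepsilon}.
\]
So the ratios $s_2/s_1$ are bounded. Since $\rho$ is monotone and $M$ is slowly varying, $M\asymp\rho^2$ at \emph{all} large times. Two consequences follow. All large times are $b$-regular for one fixed $b$. Also, all limit points of $\rho(ut)/\rho(t)$ lie in an interval $[1/C_0,C_0]$ that does not depend on $u$.

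\textit{Step 5: necessity.} Suppose that $\rho$ is not slowly varying. Since $\rho$ is monotone, there are $\delta>0$ and $t_j\to\infty$ with $\rho(2t_j)\ge(1+\delta)\rho(t_j)$. Passing to a subsequence, we may assume that $\rho(2^mt_j)/\rho(t_j)\to\beta_m$ for every integer $m$. The $\beta_m$ are nondecreasing and lie in $[1/C_0,C_0]$. Their limits $\beta_\pm$ as $m\to\pm\infty$ satisfy $\beta_+/\beta_-\ge1+\delta$.

Choose integers $m_j\to\infty$ so slowly that $t_j^\pm=2^{\pm m_j}t_j\to\infty$ and
\[
\frac{M(t_j^\pm)}{M(t_j)}\to1,\qquad
\max_{|m|\le2m_j}\left|\frac{\rho(2^mt_j)}{\rho(t_j)}-\beta_m\right|\to0 .
\]
Both sequences $t_j^\pm$ satisfy (\ref{seq}). By Step 2,
\[
A(\rho(t_j^+))\sim M(t_j)\sim A(\rho(t_j^-)).
\]
But $\rho(t_j^+)/\rho(t_j^-)\to\beta_+/\beta_->1$, which contradicts (\ref{Ainc}). Hence $\rho$ is slowly varying and $f$ is rapidly varying.

(ii) Here $\tau$ is rapidly varying, so $\rho$ is ultraslow. Fix $0<\delta<1$. By (\ref{ea}), the mass in $B_{(1-\delta)\rho}$ is at most $C\,(g((1-\delta)\rho)/g(\rho))^{1/2}$, which tends to zero. By (\ref{ec}), so does the mass outside $B_{(1+\delta)\rho}$. For large $r$ we have $f(2r)\ge64f(r)$, and hence $f(vr)\ge(v/2)^6f(r)$ for $v\ge1$. This gives (\ref{tail}) again, and so $M\sim\rho^2$. \hfill$\square$

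\medskip
As an example, let $w=1$ and $a(x)=e^{-|x|^\beta}a_0(x)$, where $\beta>0$ and $a_0$ is any bounded, uniformly elliptic, measurable symmetric matrix field. Then $\ln f(r)\sim\ln\tau(r)\sim r^\beta$, and
\begin{equation}
M(t)\sim\frac{d}{d+2}\,(\ln t)^{2/\beta}.
\end{equation}
In normal diffusion the microstructure $a_0$ changes the prefactor of the MSD. Here it has no effect on the prefactor, and the limiting profile is uniform on a ball even when $a_0$ is anisotropic.

\subsection*{\normalfont\textit{3.4 Exponential, Mittag-Leffler and other structural functions}}

\textit{One structural function.} Return to Eq. (\ref{model}) with $g=f-f(0)$, as in [5], and let $G$ be the square of the inverse function of $g$. Then $\Theta=g^2/(6K)$, and
\[
\Lambda(t)=\widetilde G\big(\sqrt{6Kt}\big),\qquad \widetilde G(Z)=\int_0^1G(uZ)\,du .
\]
If $G$ is slowly varying, then $\widetilde G\sim G$ by dominated convergence. The same holds if $\widetilde G$ is slowly varying, because $\widetilde G(Z)\le G(Z)\le2\widetilde G(2Z)-\widetilde G(Z)$. By Theorem 1, this model is ultraslow exactly when $f$ is rapidly varying, and then
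\begin{equation}
M(t)\sim\big[f^{-1}(\sqrt t)\big]^2 .
\end{equation}
The Mittag-Leffler function $E_\alpha(x)=\sum_{k\ge0}x^k/\Gamma(\alpha k+1)$, $\alpha>0$, and its inverse were proposed in [5] for further study. Since $\ln E_\alpha(x)\sim x^{1/\alpha}$ [21], the choice $f=E_\alpha$ gives
\begin{equation}\label{ML}
M(t)\sim\left(\tfrac12\ln t\right)^{2\alpha}.
\end{equation}
This is slower than $\ln t$ exactly when $\alpha<1/2$. The inverse of $E_\alpha$ is not rapidly varying, so as a spatial structural function it does not give ultraslow diffusion.

\textit{The exponential function.} For $\alpha=1$, Eq. (\ref{ML}) is the $\ln^2t$ law of [6], and it contradicts the conclusion of [5]. The reason is that [5] integrates the solution against $dx$, whereas the conserved mass is $\int p\,dg$. The substitution $x=\frac y2\ln(4Kt)$ and dominated convergence show that the integral evaluated in [5] satisfies
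\[
\frac1{\sqrt{4\pi Kt}}\int_0^\infty x^2\exp\left(-\frac{e^{2x}}{4Kt}\right)dx\sim\frac{(\ln t)^3}{24\sqrt{4\pi Kt}}\to0 .
\]

This model also shows that the order in (\ref{err}) is optimal. Here $X_t$ has the law of $\ln(1+\sqrt{2Kt}\,|\xi|)$, with $\xi$ standard normal. We have $\langle\ln|\xi|\rangle=-(\gamma+\ln2)/2$, where $\gamma$ is Euler's constant, and $A(r)=r^2-2r+O(1)$. Hence
\[
\begin{aligned}
M(t)&=\tfrac14\ln^2(Kt)-\tfrac\gamma2\ln t+O(1),\\
\Lambda(t)&=\tfrac14\ln^2(Kt)+\left(\tfrac12\ln6-1\right)\ln t+O(1).
\end{aligned}
\]
Both $\Lambda(t)-M(t)$ and $\Lambda(2t)-\Lambda(t)$ have exact order $\ln t$.

\textit{Fick's law.} Take $g=x$ and $D=Ke^{-x^\beta}$ with $\beta>0$. Then $A(r)=r^2/3$, and Laplace's method gives $\Theta(r)\sim e^{r^\beta}/(K\beta^2r^{2\beta-2})$. Theorem 1(ii) with $\ell=(\ln t)^{2/\beta-1}$ determines the first correction as well:
\begin{equation}
M(t)=\tfrac13\Big[\ln t+\big(2-\tfrac2\beta\big)\ln\ln t+O(1)\Big]^{2/\beta}.
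\end{equation}

\textit{A logarithmic potential.} Take $dg=(1+x)^{-3}dx$ and $df=(1+x)^3dx$, a marginal case of the potentials studied in [12]. Then $A(r)=2\ln r+O(1)$ and $\Theta(r)\asymp r^2$, so $M(t)=\ln t+O(1)$. Here neither structural function is rapidly varying, and the length $\Theta^{-1}(t)$ grows like $\sqrt t$. This is why the general criterion has to be stated in terms of $\Lambda$.

\medskip
Theorem 1 concerns a particle released at the end of a half-line or at the center of a symmetric medium, and Theorem 3 requires (\ref{comp}). Media whose resistance grows at incomparable rates in different directions are not covered, nor are global structural derivatives.

\section*{4. Conclusions}

The analysis above leads to four conclusions on ultraslow diffusion in local spatial structural derivative models.

1. For arbitrary structural functions on the half-line, the MSD is ultraslow if and only if $A(\Theta^{-1}(t))$ is ultraslow. The two are then asymptotically equal, and the error bound (\ref{err}) has optimal order.

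2. Every nondecreasing ultraslow law occurs, for every equilibrium weight with infinite second moment. Eq. (\ref{design}) gives the structural function.

3. In rough anisotropic media satisfying (\ref{comp}) with a power-law weight, ultraslow diffusion is equivalent to rapid variation of the radial resistance $f$. The density then becomes uniform on a ball, and the prefactor of the MSD is explicit.

4. The Mittag-Leffler structural function gives $M(t)\sim(\frac12\ln t)^{2\alpha}$. Growth slower than $\ln t$ requires $\alpha<1/2$, and does not occur for $e^x$.

\end{document}
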